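\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\step}[1]{\smallskip\noindent\underline{\textit{Step #1}}:}

\begin{document}

\title[On finiteness for singular fibrations]{On finiteness for singular fibrations of $4$--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the closed $4$--manifolds, orientable or not, that have a simplified trisection of a given genus, or a given Euler characteristic and a simplified broken Lefschetz fibration of a given genus. We prove that they all arise from finitely many $4$--manifolds by surgery along a link of tori and Klein bottles, and that their simplicial volumes are bounded. The same holds for surface bundles and Lefschetz fibrations with a given fiber, base and number of singular fibers, and for generic maps to surfaces of bounded complexity. Both results come from a decomposition theorem: up to boundedly many surgeries on circles, such a manifold is the union of one of finitely many compact pieces and a piece with a local circle action.
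\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article is about what remains of the classification of low genus fibrations on $4$--manifolds when the genus is arbitrary. Manifolds and maps are smooth, and nothing is assumed to be orientable. We prove three theorems.

Each closed, connected $4$--manifold carries a simplified broken Lefschetz fibration (SBLF) and a simplified trisection. See Baykur--Saeki \cite{BS} for the orientable case and Baykur--Morgan \cite{BM} for the nonorientable one. Classification results for SBLFs are available when the higher genus fiber is a torus \cite{BK, Ha} or a Klein bottle \cite{BM}. The lists are infinite even for a fixed Euler characteristic, but they consist of a few families whose members differ by simple cut-and-paste operations. We show that this pattern holds in every genus, and for a much larger class of maps.

By a \emph{singular fibration} we mean a map $f\colon X\to B$ from a closed, connected $4$--manifold to a closed, connected surface, with only fold, cusp and Lefschetz singularities, in general position. It has \emph{complexity at most $N$} if $N$ bounds the total $\Z_2$--Betti numbers of $B$ and of the regular fibers, as well as the numbers of singular circles, cusps, Lefschetz points and double points of the singular image. Each of the following classes has bounded complexity:
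\begin{itemize}
\item SBLFs of a given genus on manifolds of a given Euler characteristic;
\item the maps defining simplified trisections of a given genus;
\item surface bundles and (achiral) Lefschetz fibrations with a given fiber, base and number of singular fibers.
\end{itemize}

The first theorem is a classification up to surgery and a finite ambiguity.

\begin{theorem}\label{thm:surgery}
For every $N$ there are finitely many closed $4$--manifolds $X_1,\ldots,X_k$ such that any $4$--manifold $X$ with a singular fibration of complexity at most $N$ is the result of surgery along a link of tori and Klein bottles in some $X_i$. If $X$ is orientable, the link consists of tori.
\end{theorem}

Iwase \cite{Iw} and Baykur--Morgan \cite{BM} showed that any closed $4$--manifold is a surgery along a link of tori in a connected sum of standard manifolds; see also \cite{BSu}. The number of summands comes from a stabilization argument, which does not bound it in terms of a fibration.

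Theorem~\ref{thm:surgery} is also a smooth counterpart of the finiteness theorem of Parshin and Arakelov for holomorphic fibrations \cite{Pa, Ar}. The closest topological result we know is due to Bowditch \cite{Bo2}: there are finitely many \emph{atoroidal} surface bundles with a given fiber and base; see also \cite{DF}. Without that hypothesis there are infinitely many, and our theorem accounts for them. For related questions and results on Luttinger surgeries, see \cite{Au, Ba}. We do not claim that our surgeries are symplectic.

The second theorem is about Gromov's \emph{simplicial volume} $\|X\|$ \cite{Gr1}. For nonorientable $X$, this is half the simplicial volume of the orientation cover.

\begin{theorem}\label{thm:volume}
For every $N$ there is a constant $C(N)$ such that $\|X\|\leq C(N)$ whenever $X$ has a singular fibration of complexity at most $N$. In particular, the genus of a simplified trisection bounds the simplicial volume, and so do the fiber and base genera of a surface bundle over a surface.
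\end{theorem}

Lower bounds for the simplicial volume of surface bundles are given in \cite{HK, BC}. We know of no earlier upper bound that applies to all bundles with a given fiber and base. The theorem is special to dimension four. Hyperbolic $3$--manifolds of Heegaard genus two have unbounded volume, as do genus two surface bundles over the circle, and products of the latter with a surface give unbounded examples in dimension five. For generic maps from $3$--manifolds to surfaces, whose regular fibers are unions of circles, a bound in terms of double points is due to Costantino--Thurston \cite{CT} and Gromov \cite{Gr2}.

The third theorem, which is the source of the other two, resembles the finiteness theorem of J{\o}rgensen and Thurston for hyperbolic $3$--manifolds. The role of the thin part is played by a \emph{circle piece}, a compact $4$--manifold with a local circle action; see Section~\ref{sec:pieces}.

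\begin{theorem}\label{thm:structure}
For every $N$ there are an integer $m$ and finitely many compact $4$--manifolds $V$, each with a local circle action on its boundary, with the following property. If $X$ has a singular fibration of complexity at most $N$, then $X$ is obtained by surgery on at most $m$ circles from $V\cup Q$, where $V$ is on the list and $Q$ is a circle piece extending the action on $\partial V$. If the fibration has no folds, no surgery on circles is needed.
\end{theorem}

We encode a fibration by equations in mapping class groups in which each unknown appears twice, attach a $4$--manifold to each solution, and induct on the topological type of the fibers. The inductive step uses the geometry of the curve graph, and adapts several earlier ideas. Proposition~\ref{prop:picture} is modeled on work of Ol'shanskii \cite{Ol} and Grigorchuk--Lysionok \cite{GL} on hyperbolic groups. For orientable surfaces, Lemma~\ref{lem:loops} is essentially due to Webb \cite{We}, and Lemma~\ref{lem:conj} refines a conjugacy bound of Maher \cite{Ma}. We prove the versions we need, which include nonorientable surfaces.

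\section{Preliminaries}

This section fixes notation, states the results we quote, and proves three lemmas on surgeries.

\smallskip
\noindent\textit{\underline{Conventions}:} Surfaces are compact, and connected unless we say otherwise. We write $\Sigma_g^b$ and $N_k^b$ for the orientable and nonorientable surfaces with $b$ boundary circles, and $Kb$ for the Klein bottle. \emph{Surgery along a link} means removing disjoint copies of $T^2\times D^2$ and $Kb\times D^2$ and gluing them back by diffeomorphisms of their boundaries. We smooth corners, and add or remove boundary collars, without comment.

\subsection{Singular fibrations}
The local models for Lefschetz, fold and cusp singularities are
\[
z_1z_2,\qquad (t,\pm x_1^2\pm x_2^2\pm x_3^2),\qquad (t,x_1^3+tx_1\pm x_2^2\pm x_3^2),
\]
with no condition on orientations. General position means that $f$ is injective on its singular set, except for transverse double points of folds. Fibers may be empty or disconnected, and a map to $\R^2$ is viewed as a map to $S^2$.

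An SBLF has at most one fold circle and no cusps or double points. Its number of Lefschetz points is determined by its fibers and $\chi(X)$. A simplified trisection of genus $g$ is given by a map with $g+1$ singular circles, at most $3g$ cusps and no double points \cite{BS, BM}. So the classes listed in the introduction do have bounded complexity.

\subsection{Mapping class groups}
Parametrize each boundary circle of a surface $Y$ by $\R/\Z$. Let $\Gamma=\Gamma(Y)$ be the group of isotopy classes of diffeomorphisms that permute these circles by maps $\theta\mapsto\pm\theta$. Those fixing the boundary pointwise form a subgroup $\Mod(Y)$ of finite index. The boundary twists generate a normal subgroup $T$ of $\Gamma$, which is central in $\Mod(Y)$. The quotient $\Gamma/T$ is the full mapping class group of the interior of $Y$.

A \emph{curve} is an isotopy class of two-sided simple closed curves that are neither contractible nor boundary parallel. A curve may bound a M\"obius band. It then stands for the one-sided core of the band, and its geodesic representative means that of the core. We write $Y_v$ for the complement of an open annulus around a curve $v$.

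Put $\kappa(Y)=-3\chi(Y)-b$, where $b$ is the number of boundary circles. Then $\kappa(Y)<0$ exactly for the sphere, $\RP$, the disk, the annulus and the M\"obius band. Capping off a boundary circle lowers $\kappa$. Call an embedding of a surface $D$ in $Y$ \emph{tight} if no component of its complement is a disk. For a tight embedding,
\begin{equation}\label{eq:kappa}
\kappa(D)\leq\kappa(Y),
\end{equation}
with equality only if the complement consists of boundary collars. In particular, the components of $Y_v$ have smaller $\kappa$ than $Y$.

We use two standard facts.
\begin{enumerate}
\item[(D)] The components of $\Diff(Y,\partial Y)$ are contractible unless $Y$ is $S^2$, $\RP$, $T^2$ or $Kb$. In these cases the fundamental groups are $\Z_2$, $\Z_2$, $\Z^2$ and $\Z$, generated by the standard circle actions \cite{EE, Gra}.
\item[(K)] The kernel of $\Mod(Y_v)\to\Mod(Y)$ is generated by $t_+t_-^{-1}$. Here $t_\pm$ are obtained by pushing a Dehn twist along $v$ to the two sides of $v$, and $\Mod(Y_v)$ is the product over the components. See \cite{PR, St}; for $T^2$ and $Kb$ this is immediate.
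\end{enumerate}

\subsection{Graphs of curves}\label{sec:graphs}
Suppose that $\kappa(Y)\geq0$ and $Y$ is not a pair of pants. We define a graph $\G=\G(Y)$ whose vertices are the curves. For $T^2$, $\Sigma_1^1$ and $\Sigma_0^4$ it is the Farey graph. Each of $Kb$ and $N_1^2$ has two curves, which we join by an edge. For $N_2^1$ we join the unique nonseparating curve to all the others. We call the remaining surfaces \emph{large}. For these, $\G$ is the usual curve graph, in which disjoint curves are joined.

The graph $\G$ is connected and has finitely many $\Gamma$--orbits of edges. For an edge $e$, let $Y_e$ be the complement of annuli around its two curves if $Y$ is large, and a collar of $\partial Y$ otherwise. For every vertex or edge $\tau$, the mapping classes supported in $Y_\tau$ have finite index in the stabilizer of $\tau$.

\begin{enumerate}
\item[(H)] The graph $\G$ is hyperbolic, and $\Gamma/T$ acts on it \emph{acylindrically}. That is, for each $\epsilon$ there are $R_0$ and $N_0$ such that, if $d(p,q)\geq R_0$, at most $N_0$ elements move both $p$ and $q$ by at most $\epsilon$.
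\end{enumerate}
This is elementary unless $Y$ is large. For large orientable $Y$ it is proved in \cite{MM1, Bo1}. The nonorientable case follows, because lifting curves to the orientation cover is a quasi-isometric embedding \cite[Section~6]{MS}.

We also need two properties of the projections $\pi_Z$ to the essential subsurfaces $Z$ of an orientable surface, annuli included; see \cite{MM2, CR} and \cite[Section~4]{MS}.
\begin{enumerate}
\item[(P)] The projection of a multicurve that cuts $Z$ has diameter at most $3$. A bound on $\operatorname{diam}(\pi_Z(x)\cup\pi_Z(y))$, valid for all $Z$ cut by both curves $x$ and $y$, gives a bound on their intersection number.
\end{enumerate}

\subsection{Circle pieces and surgeries}\label{sec:pieces}
A \emph{circle piece} is a compact, possibly disconnected $4$--manifold $Q$ covered by open sets with effective circle actions, which agree on overlaps up to inversion. We require the orbit space $P$ to be a $3$--manifold whose boundary is the union of two subsurfaces: the image $P_0$ of $\partial Q$, and the set $P_1$ of nonfree orbits. Near a nonfree orbit, the action is the product of a trivial action with the standard action on a disk or on a M\"obius band.

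A \emph{family} is a collection of compact $4$--manifolds whose boundaries are identified with one closed $3$--manifold, possibly empty. Its members are considered up to diffeomorphism relative to the boundary. An object is \emph{fixed} if it is the same for all members.

\begin{definition}
A family of circle pieces is \emph{thin} if the local action on the boundary is fixed, and the family splits into finitely many classes in each of which any two members are related by surgery along a link.

A family is \emph{tame} if it is a finite union of families of the following kind. Each member is obtained by surgery on $m$ interior circles from $V\cup_{\partial Q}Q$, where $V$ and $m$ are fixed and $Q$ belongs to a thin family.
\end{definition}

Tameness is preserved when members of finitely many tame families are glued to each other, and to a fixed manifold, along fixed parts of their boundaries. It is also preserved by surgery on one more circle, since that circle can be moved off the belt spheres of the earlier surgeries.

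\begin{lemma}\label{lem:flat}
Let $G\subset O(2)$ be finite. Consider compact, connected $3$--manifolds $P$ with flat $G$--bundles, where $\partial P\neq\emptyset$ and the bundle over $\partial P$ are fixed. The associated circle bundles form a thin family.
\end{lemma}

\begin{proof}
The flat bundle and the orientation cover together give a principal $(G\times\Z_2)$--bundle over $P$. Reduce it to its holonomy group $H$ at a fixed point over the boundary. There are finitely many possibilities for $H$ and for the restriction of the reduction to $\partial P$, so we may fix them. Each $P$ now has a $\pi_1$--surjective map to $BH$ and an orientation twisted by $w\colon H\to\Z_2$, both fixed on the boundary. The bordism group $\Omega_3(BH;w)\cong H_3(H;\Z^w)$ is finite, so there are finitely many bordism classes relative to the boundary.

Suppose $P$ and $P'$ are bordant. We argue as in the proof of the Lickorish--Wallace theorem. Take a bordism without $0$-- and $4$--handles. Since $\pi_1(P)$ maps onto $H$, each $1$--handle is traversed once by a loop with trivial holonomy. Surgery on this loop trades the $1$--handle for a $2$--handle. The $3$--handles are traded in the same way from the other end. Hence $P'$ is a Dehn surgery on $P$, the flat bundles agree on the link complement, and they are trivial over the old and new solid tori. The circle bundles therefore differ by surgery along a link of tori.
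\end{proof}

Say that a circle piece $Q'$ is a \emph{twist} of $Q$ if the two have the same boundary and orbit space $P$, and are equivariantly identified over the sets of an open cover of $P$. These identifications must be the identity on the boundary, and must differ on overlaps by rotations of the orbits.

\begin{lemma}\label{lem:twist}
The twists of a circle piece form a thin family.
\end{lemma}

\begin{proof}
Let $\varepsilon$ be the character of $\pi_1(P)$ that records inversions of the action. The rotations on overlaps form a cocycle. The exponential sequence turns it into a class in $H^2(P,P_0;\Z^\varepsilon)$, which determines the twist. This group is finitely generated, so it is enough to compare two twists whose classes differ by twice an element.

By duality, that element is represented by disjoint loops, and arcs with ends on $P_1$. Twice the element is represented by the same arcs with weight two, together with embedded loops running twice around the given ones. Along the new loops both $\varepsilon$ and $w_1(P)$ vanish. Adding the dual of a weighted loop or arc amounts to regluing the preimage of its neighborhood by the corresponding loop of rotations.

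For a loop, this preimage is $T^2\times D^2$. For an arc, it is the product of $D^2$ with $S^2$, $\RP$ or $Kb$. In the first two cases twice the loop of rotations is contractible by (D), so the manifold does not change. What remains is a surgery along a link.
\end{proof}

The next lemma is a variant of observations in \cite{Iw, BSu}.

\begin{lemma}\label{lem:circle}
The result of surgery on a framed circle $\gamma$ in a $4$--manifold $M$ can also be obtained by taking the connected sum with an $S^2$--bundle over $S^2$ and then performing one torus surgery. Both operations take place in a neighborhood of $\gamma$.
\end{lemma}

\begin{proof}
Let $U\subset M$ be a thin solid torus with core $\gamma$. Let $\gamma_0$ be a small circle linking $\partial U$ and meeting $U$ transversely in one point of $\gamma$. Cut $M$ along $U$ and reglue by the diffeomorphism that slides a smaller solid torus once along $\gamma$. This diffeomorphism is isotopic to the identity relative to $\partial U$. So we recover $M$, and $\gamma_0$ becomes a circle homotopic, hence isotopic, to $\gamma$. Frame $\gamma_0$ so that it acquires the given framing of $\gamma$.

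The diffeomorphism is also a Dehn twist along a torus parallel to $\partial U$ and disjoint from $\gamma_0$. Thus the regluing is a torus surgery in the complement of $\gamma_0$. Finally, surgery on the contractible circle $\gamma_0$ in the original $M$ is a connected sum with an $S^2$--bundle over $S^2$.
\end{proof}

\section{Surface bundles and the graph of curves}

In this section $Y$ is a fixed surface as in Section~\ref{sec:graphs}. Choose a vertex $o$ of $\G$ and put $|g|=d(o,go)$ for $g\in\Gamma$. Our aim is to describe any $Y$--bundle over a surface by boundedly many transition maps with $|g|$ bounded, apart from regluings along circles with periodic monodromy.

\subsection{Filling short loops}

\begin{lemma}\label{lem:loops}
For every $n$ there are a number $A$ and a finite set of loops in $\G$ with the following property. Each loop of length at most $n$ bounds a van Kampen diagram with at most $A$ two-cells, each bounded by a $\Gamma$--translate of a loop in the set.
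\end{lemma}

\begin{proof}
This is clear for trees and for the Farey graph, so let $Y$ be large. Tuples of $n$ curves with bounded pairwise intersection numbers form finitely many orbits. This settles $n\leq3$, and we induct on $n$. Curves are called disjoint when their intersection number is zero, even if they are equal.

Say that a loop $v_1,\ldots,v_n$ with $n\geq4$ \emph{splits} if some curve $z$ is disjoint from a set of $v_i$ whose indices do not lie among three consecutive ones. Joining $z$ to these vertices cuts the loop into at most $n$ shorter loops, and the induction applies.

Suppose the loop does not split. Then $v_{i-1}$ and $v_{i+1}$ intersect, since otherwise $z=v_{i+1}$ would split it. Take a regular neighborhood of their geodesic representatives, and add the complementary disks and boundary collars. The result misses $v_i$, so it has a frontier component $v_i'$. This curve is disjoint from $v_{i\pm1}$ and from every curve disjoint from both. Replacing $v_i$ by $v_i'$ costs two triangles. This is the tightening of \cite{MM2}.

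Tighten at $i=1,\ldots,n$ in turn, stopping if the loop splits. If $n=4$, then $v_1'$ already splits the loop. So we may assume that $n\geq5$ and that none of the $n+1$ loops we meet splits.

Let $\widetilde Y$ be $Y$ if it is orientable, and its orientation cover otherwise. Fix a proper essential subsurface $Z\subset\widetilde Y$. A curve of $Y$ cuts or misses $Z$ according as its preimage does. If both $v_{i-1}$ and $v_{i+1}$ miss $Z$, then so does $v_i'$.

At each stage the curves missing $Z$ fail to fill $Y$, so their indices lie among three consecutive ones. The curves cutting $Z$ therefore form a connected part of the loop, unless the indices that miss $Z$ are exactly $j-1$ and $j+1$. Call this a \emph{defect at $j$}. Changing one vertex cannot turn a defect at $j$ into a defect elsewhere, and there is no defect at $j$ just after tightening at $j$. Hence some stage has no defect.

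At that stage the projections to $Z$ have total diameter at most $3n$, by (P). Each later tightening adds at most $3$, because a new curve that cuts $Z$ has a neighbor that cuts $Z$. So the projections of the last loop have diameter at most $6n$ for every $Z$. The same bound clearly holds for $Z=\widetilde Y$. By (P), the last loop has bounded intersection numbers, and it lies in one of finitely many orbits.
\end{proof}

\subsection{Conjugating elements}
Assume for the moment that $Y$ is large, $\Sigma_0^4$ or $\Sigma_1^1$. The group $\Gamma/T$ has finitely many conjugacy classes of elements of finite order. Each is realized by an isometry $\varphi'$ of a hyperbolic metric with geodesic boundary \cite{Ke}. Adjust $\varphi'$ in a boundary collar to get a diffeomorphism $\varphi$ representing an element of $\Gamma$. Let $\Phi$ be the finite set of these $\varphi$, one for each class. It includes the identity.

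Remove from $Y$ an invariant regular neighborhood of the boundary collar and of the points with nontrivial stabilizer in $\langle\varphi'\rangle$. Call the possibly disconnected result $Y^\circ$, and let $O=Y^\circ/\langle\varphi'\rangle$. Let $L(\varphi)$ be the group of diffeomorphisms supported in $Y^\circ$ that commute with $\varphi'$. They commute with every element of $T\varphi$. The group $L(\varphi)$ contains lifts of all elements of a finite index subgroup of $\Mod(O)$.

The proof of the next lemma uses curves made of subarcs, in the spirit of the bicorns of \cite{PS}.

\begin{lemma}\label{lem:periodic}
For every $R$ there is an $R'$ such that, for each $\varphi\in\Phi$, any curve $x$ with $d(x,\varphi x)\leq R$ lies within $R'$ of the orbit $L(\varphi)\,o$.
\end{lemma}

\begin{proof}
Represent all curves by geodesics in the $\varphi'$--invariant metric. Up to diffeomorphism, $Y$ contains finitely many embedded graphs with a given number of edges. So two curves are a bounded distance apart if they are homotopic to edge loops of bounded length in one graph of bounded size.

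Let $\alpha$ and $\beta$ be subarcs of two distinct curves, meeting in at least three and at most six points. Then $\alpha\cup\beta$ does not lie in a disk or a boundary collar. Otherwise it would lift to the universal cover, or to the annular cover of a boundary circle, and there lifts of two simple closed geodesics meet at most twice. Thus a regular neighborhood of $\alpha\cup\beta$ contains a curve. Choose one, $\gamma(\alpha,\beta)$, that is homotopic to an edge loop of uniformly bounded length.

We claim that if $\alpha\subset x$ and $\beta\subset y$, then $d(x,\gamma(\alpha,\beta))$ is bounded in terms of $d(x,y)$. Let $z$ be a neighbor of $y$ closer to $x$. Adjacent curves meet at most twice, so $z\neq x$ and $|z\cap\beta|\leq2$. If $|z\cap\alpha|\leq2$, the graph $\alpha\cup\beta\cup z$ shows that $\gamma(\alpha,\beta)$ is near $z$. Otherwise choose a subarc $\zeta\subset z$ meeting $\alpha$ three times. The graph $\alpha\cup\beta\cup\zeta$ shows that $\gamma(\alpha,\beta)$ is near $\gamma(\alpha,\zeta)$. The claim follows by induction on $d(x,y)$.

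Next we find a curve $\gamma$ near $x$ whose translates under $H=\langle\varphi'\rangle$ have bounded intersection numbers. If $x$ meets each distinct translate at most twice, take $\gamma=x$. Otherwise take a shortest subarc $\alpha\subset x$ such that $|\alpha\cap h\alpha|\geq3$ for some $h\in H$ with $hx\neq x$. For any $h'$ with $h'x\neq x$, the interiors of $\alpha$ and $h'\alpha$ meet at most twice, so $|\alpha\cap h'\alpha|\leq6$. Hence the graph $H\alpha$ has bounded size, and $\gamma=\gamma(\alpha,h\alpha)$ has bounded intersection with its translates. Since $d(x,hx)\leq|H|R$, the claim shows that $\gamma$ is near $x$.

Unless $\gamma$ is a circle fixed by a reflection, it contains boundedly many points with nontrivial stabilizer. Indeed, each such point lies on another translate, or is an isolated fixed point of an element of $H$ preserving $\gamma$. So in all cases the image of $\gamma$ in the orbifold $Y/H$ is a graph of bounded size, which meets the singular locus in boundedly many components. There are finitely many such graphs up to isotopy of the orbifold and the action of $\Mod(O)$. Therefore the curves $\gamma$ lie in finitely many $L(\varphi)$--orbits.
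\end{proof}

The torus has the same $\Gamma/T$ and the same graph as $\Sigma_1^1$. For it, we take $\Phi$, $Y^\circ$ and $L(\varphi)$ from $\Sigma_1^1\subset T^2$, and the lemma still holds. For $Kb$, $N_1^2$ and $N_2^1$ the graph $\G$ is bounded, so the first alternative below always applies.

\begin{lemma}\label{lem:conj}
For every $R$ there is an $R'$ such that, if $|a|\leq R$ and $|zaz^{-1}|\leq R$, then one of the following holds.
\begin{enumerate}[(i)]
\item $|za^k|\leq R'$ for some integer $k$.
\item $z=u'lu^{-1}$, where $|u|,|u'|\leq R'$, $u^{-1}au\in T\varphi$ and $l\in L(\varphi)$ for some $\varphi\in\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let triangles in $\G$ be $\delta$--slim, and take $R_0$ and $N_0$ from (H) for $\epsilon=4\delta$. Among the points $a^kz^{-1}o$ choose $y$ closest to $o$, and put $\rho=d(o,y)$. If $\rho$ is at most a suitable constant, then (i) holds. So suppose that $\rho$ is large.

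The element $a$ moves both $o$ and $y$ by at most $R$. Let $0\leq i\leq N_0$, and let $p\in[o,y]$ be farther than $N_0R+2\delta$ from both ends. Then $p$ is within $2\delta$ of a point $p'\in a^i[o,y]$. Since $d(o,a^iy)\geq\rho$ and $d(a^io,y)\geq\rho$, the distances $d(o,p)$ and $d(a^io,p')$ differ by at most $2\delta$. Hence $d(p,a^ip)\leq4\delta$. Applying (H) to two such points $p$, we see that $a$ has finite order in $\Gamma/T$.

Write $a=gt\varphi g^{-1}$ with $t\in T$ and $\varphi\in\Phi$. Both $g^{-1}o$ and $g^{-1}z^{-1}o$ are moved at most $R$ by $\varphi$. By Lemma~\ref{lem:periodic} there are $l_1,l_2\in L(\varphi)$ for which $|gl_1|$ and $|zgl_2|$ are bounded. Then (ii) holds with $u=gl_1$, $u'=zgl_2$ and $l=l_2^{-1}l_1$.
\end{proof}

\subsection{Pictures of bounded size}
Let $F$ be a surface with nonempty boundary. A \emph{picture} on $F$ is a finite embedded graph, with no circles free of vertices, that meets $\partial F$ only in univalent \emph{ends}. Its edges are cooriented and labeled by elements of $\Gamma$, and the labels multiply to $1$ around each interior vertex. A picture defines a flat $\Gamma$--bundle, trivialized off the graph. We compare such bundles by isomorphisms that respect the trivializations along $\partial F$.

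Suppose that a two-sided circle crosses the picture exactly once, in an edge labeled by an element of $T\varphi$. We may cut the bundle along this circle and reglue it by an element of $L(\varphi)$. We call this \emph{bending}.

\begin{proposition}\label{prop:picture}
For every $F$ and $\ell$ there is a constant $C$ with the following property. Consider a picture on $F$ with at most $\ell$ ends, whose end labels satisfy $|g|\leq\ell$. Its bundle is obtained, by bending along at most $C$ disjoint circles, from a picture with the same labeled ends, at most $C$ edges, and $|g|\leq C$ for all labels.
\end{proposition}

\begin{proof}
After enlarging $\ell$, the set $S=\{g:|g|\leq\ell\}$ generates $\Gamma$, and its Cayley graph is quasi-isometric to $\G$. It is hyperbolic, so it satisfies a linear isoperimetric inequality. Thus there are $K$ and $L$ such that any trivial word of length $n$ in $S$ bounds a picture on a disk with labels in $S$ and at most $Kn$ vertices, all of valence at most $L$. We include a bivalent vertex next to each end.

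Let $h$ bound the number of disjoint, pairwise nonisotopic, noncontractible circles in $F$. Let it also bound the number of disjoint $\pi_1$--injective subsurfaces other than disks and annuli.

By the separator theorem \cite{AST}, a graph with $\nu$ vertices embedded in $F$ has $O(\sqrt\nu)$ vertices whose removal leaves components with at most $2\nu/3$ vertices. Put $\epsilon=1/(2KL+2)$. Iterating the theorem gives an $r$ such that removing at most $\epsilon\nu$ vertices leaves components with at most $r$ vertices.

We allow \emph{gaps}. These are disjoint annuli in the interior of $F$ with noncontractible, pairwise nonisotopic cores. Consider all choices of gaps, together with a picture of the given bundle on their complement, such that
\begin{itemize}
\item the labeled ends on $\partial F$ are the given ones;
\item all labels lie in $S$ and all valences are at most $L$;
\item each boundary circle of a gap carries at most $Lr$ ends.
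\end{itemize}
Such a choice exists with no gaps. Take one with the least number $\nu$ of interior vertices. It has at most $n_0=\ell+2hLr$ ends.

Remove at most $\epsilon\nu$ vertices as above. Let $M_j$ be disjoint regular neighborhoods of the components of the subgraph spanned by the remaining interior vertices. Each $\partial M_j$ crosses the picture at most $Lr$ times, and together they cross it at most $L\epsilon\nu+n_0$ times. Let $\widehat M_j$ be the union of $M_j$ with all disks in $F$ bounded by components of $\partial M_j$. These disks contain no gaps. Each $\widehat M_j$ is $\pi_1$--injective, and those that are not disks are pairwise disjoint.

No $\widehat M_j$ is an annulus. If one were, we could declare it a new gap or, if it is parallel to a gap, replace that gap by the annulus spanning both. Either move would lower $\nu$.

So, with at most $h$ exceptions, each $M_j$ lies in a disk bounded by a component of some $\partial M_i$. The maximal such disks are disjoint. By minimality of $\nu$, each contains at most $K$ vertices for each point where its boundary crosses the picture. Therefore
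\[
\nu\leq\epsilon\nu+hr+K(L\epsilon\nu+n_0),
\]
which gives $\nu\leq2(hr+Kn_0)$. The number of edges is then bounded as well.

It remains to fill in the gaps. The two boundary words of a gap are $a$ and $zaz^{-1}$, where $z$ is the holonomy along a spanning arc, and both satisfy $|\cdot|\leq Lr\ell$. On each side, merge the ends into a single edge, and apply Lemma~\ref{lem:conj}. In case (i), let these two edges meet at a vertex on a core circle labeled $za^k$. After applying a power of the Dehn twist of the gap to this picture, we get the correct bundle. In case (ii), use two core circles, labeled $u^{-1}$ and $u'$. The edge between them has its label in $T\varphi$, and bending by $l$ along a third core circle gives the correct bundle.
\end{proof}

\section{A decomposition theorem for singular fibrations}

Here we prove Theorem~\ref{thm:structure}. Cutting the fibers of a fibration along curves produces bundles with different fibers over different bases. We first set up a class of $4$--manifolds that is closed under this operation.

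\subsection{Quadratic systems and their $4$--manifolds}

\begin{definition}
A \emph{quadratic system} consists of finitely many variables $x$, each with a surface $D_x$ called its \emph{domain}, and finitely many equations
\begin{equation}\label{eq:word}
\iota_1(x_1)^{\pm1}\cdots\iota_r(x_r)^{\pm1}=a.
\end{equation}
Each equation has its own surface $Y$, called its \emph{fiber}. The $\iota_i\colon D_{x_i}\to Y$ are embeddings, and the \emph{constant} $a$ is a diffeomorphism of $Y$ that is the identity near $\partial Y$. Each variable occurs exactly twice in the system.

A \emph{solution} assigns to each $x$ a diffeomorphism of $D_x$ that is the identity near the boundary. The \emph{letter} $\iota(x)$ denotes its extension to $Y$ by the identity. A solution also specifies, for each equation, an isotopy between the two sides relative to $\partial Y$.
\end{definition}

Let $K(x)$ be $D_x\times I$, cut along the middle level and reglued by $x$. Its boundary does not depend on $x$. For each equation, the chosen isotopy extends the mapping torus of $\iota_1(x_1)^{\pm1}\cdots\iota_r(x_r)^{\pm1}a^{-1}$ to a $Y$--bundle over a disk, which we call a \emph{block}. Each letter gives a copy of $K(x_i)$ in the boundary of the block, and these copies lie over disjoint arcs.

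For a solution $s$, let $W(s)$ be the union of the blocks and of one copy of $K(x)\times[0,1]$ for each variable, joining its two copies of $K(x)$. The boundary of $W(s)$ is independent of $s$, so these manifolds form a family. We call the system \emph{tame} if this family is tame.

Isotoping the value of a variable, and adjusting the isotopies of the solution accordingly, does not change $W(s)$. Isotoping an embedding or a constant changes the family only by a fixed identification of the boundary. We also allow constants representing elements of $\Gamma(Y)$ between the letters. They can be moved to the right hand side by composing the embeddings with them.

\begin{proposition}\label{prop:encode}
For every $N$ there are finitely many pairs, each consisting of a quadratic system and a compact $4$--manifold $V$, such that any $X$ with a singular fibration of complexity at most $N$ has the form $V\cup W(s)$ for one of them. If there are no folds, all embeddings in the system are tight.
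\end{proposition}

\begin{proof}
Choose a handle decomposition of $B$ with boundedly many handles, as follows. The cusp values, Lefschetz values and double points are centers of small $0$--handles. Outside the $0$--handles, the singular image consists of cores of $1$--handles.

Over a $0$--handle, the central fiber contains at most two singular points. The map is standard near them. Elsewhere it is a product, whose fiber is a possibly disconnected surface of bounded topology. So there are finitely many models for $f$ over a $0$--handle. Choose an identification with a model over each one.

Write a $1$--handle as $I\times J$, with $J$ transverse to the core. Over it, $f$ is the product of $I$ with a function $Z\to J$ that has at most one critical point. The way this piece joins the two adjacent models is given by a level-preserving diffeomorphism of $Z$, up to level-preserving isotopy.

A gradient flow splits $Z$ into a product $D\times J$, where $D$ may be disconnected, and a standard neighborhood of the critical point, if there is one. Near a critical point of index $p$, the diffeomorphism can be isotoped into $O(p)\times O(3-p)$. Record the component of this group in which it lies, and the induced permutation of the components of $D$. There are finitely many possibilities. Two diffeomorphisms with the same record differ, up to level-preserving isotopy, by $x\times\mathrm{id}_J$. Here $x$ preserves each component of $D$ and is the identity near $\partial D$.

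Introduce a variable for each component of each such $D$. Once the finitely many choices are made, the part of $X$ over the $0$-- and $1$--handles is the union of a fixed manifold $V$ and the pieces $K(x)\times J$. Each component of the preimage of a $2$--handle is a surface bundle over a disk. Its boundary monodromy is a word in the variables and in fixed diffeomorphisms, so it is the block of an equation. Each variable occurs twice, once for each end of $J$. Without folds, every domain is an entire component of a fiber.
\end{proof}

\subsection{Reducing the fibers}
We will pass from one system to another by means of pictures. Suppose that a $Y$--bundle is given by a fixed graph whose edges are labeled by fixed words in constants and letters. Suppose also that each new variable appears once, on an edge with both endpoints at interior vertices. Reading around an interior vertex gives an equation, whose block is the part of the bundle over a small disk. Each new variable occurs twice in these equations. The bundle is the union of the blocks, of one piece $K(x)\times[0,1]$ for each letter on each edge, and of a remainder. \emph{The remainder is fixed}, since it is glued from products using the constants alone.

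If $\chi(Y)<0$, the associated flat $\Gamma$--bundle determines the $Y$--bundle relative to the boundary of the base, by (D). If $Y$ is $T^2$ or $Kb$, it does so up to regluing over one disk. We absorb this regluing in the isotopy chosen at one vertex.

\begin{proposition}\label{prop:tame}
Every quadratic system is tame. If all of its embeddings are tight, no surgery on circles is needed.
\end{proposition}

\begin{proof}
We repeatedly replace the system by finitely many others whose tameness implies its tameness.

\step{I} \textit{Giving each variable a tight occurrence.}
Let $x$ have domain $D$. For $i=1,2$, let $C_i$ be the set of circles in $\partial D$ that bound a complementary disk in the $i$th occurrence. We use two moves.

(a) If a circle lies in both $C_1$ and $C_2$, add the disk to $D$ and extend $x$ by the identity. This attaches a $3$--handle to $W(s)$ along a fixed sphere. So the old manifold is the complement of an arc in the new one. Equivalently, it is obtained from the new one by attaching a fixed $1$--handle at the ends of the arc, and performing surgery on the resulting circle. This operation preserves tameness.

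(b) Suppose $C_1$ and $C_2$ are disjoint. Let $D_i$ be $D$ with $C_i$ capped off, and let $D_{12}$ be $D$ with both sets capped off. Replace the two occurrences of $x$ by variables $x_1,x_2$ with domains $D_1,D_2$, and add the equation $x_1x_2^{-1}=1$ with fiber $D_{12}$. A solution extends by the identity. This replaces $K(x)\times[0,1]$ by its union with one copy of $D^2\times I\times[0,1]$ for each capping disk. Each copy is attached along a fixed $3$--ball, so $W(s)$ does not change.

Apply (a) as often as possible, and then (b) whenever both $C_i$ are nonempty. Now every variable has a tight occurrence, and we call the system \emph{normal}. By \eqref{eq:kappa}, each new fiber has smaller $\kappa$ than the fiber of some old equation.

\smallskip
Let $Y$ be a fiber of a normal system for which $\kappa$ is largest, and suppose that $\kappa(Y)\geq0$. Steps II to V remove all equations with fiber diffeomorphic to $Y$, and leave in their place only equations with smaller $\kappa$.

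Call an occurrence in a $Y$--equation \emph{full} if its complement consists of disks and boundary collars, and \emph{proper} otherwise. Up to isotopy, a proper occurrence misses a curve or, if $Y$ is a pair of pants, lies in a boundary collar. A full occurrence is tight. Otherwise its domain would have larger $\kappa$ than $Y$, and the other occurrence could not be tight. So the domain of a full occurrence can be identified with $Y$. If the second occurrence is tight, then by \eqref{eq:kappa} it too is full in a $Y$--equation.

\step{II} \textit{Pairing the full occurrences.}
Suppose that $x$ is full in a $Y$--equation $E$, and that its second occurrence is not tight. Apply (b) with $C_1$ empty. The second occurrence now lies in an equation $E'$ whose fiber $Y'$ is $Y$ with some boundary circles capped off. Solve $E$ for $x$, substitute the result in $E'$, and delete $E$ and $x$.

To see the effect on $W(s)$, cap off the fibers of the block of $E$ and of $K(x)\times[0,1]$. These pieces then merge with the block of $E'$ into one $Y'$--bundle over a disk, which is the new block. We have only attached $4$--balls along fixed $3$--balls, so $W(s)$ does not change.

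Normalize again and repeat. The number of $Y$--equations drops each time. In the end, every variable with a full occurrence in a $Y$--equation has two of them.

If $Y$ is a pair of pants, we can now finish. The group $\Mod(Y)$ is free abelian on the three boundary twists. Replace each full variable by three annular ones. Every $Y$--equation is then supported in the boundary collars, and splits into three equations with annular fibers. The rest of its block is a fixed product. From now on $Y$ is not a pair of pants.

\step{III} \textit{Removing the full variables.}
The blocks of the $Y$--equations and the pieces $K(x)\times[0,1]$ of the full variables form $Y$--bundles over fixed surfaces with boundary. Let $E_F\to F$ be one of them. Its monodromy along $\partial F$ is given by constants and proper letters. A proper letter fixes a specified curve, so $|\iota(x)|$ is bounded independently of the solution. Hence Proposition~\ref{prop:picture} applies, with one constant $C$ for all solutions.

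Insert a bivalent vertex next to each end of the resulting picture, and keep the old letter or constant on the edge that reaches $\partial F$. Since $\G$ has finitely many orbits of edges, an element with $|g|\leq C$ is a product of boundedly many factors, taken from a finite set and from the stabilizers of finitely many curves $v$. It is therefore the value of one of finitely many words in constants and proper letters, whose domains are components of the surfaces $Y_v$. Label the interior edges by such words, with new variables. On an edge crossed by a bending circle, use the constant $\varphi$ and one annular variable for each boundary collar of $Y$.

Up to diffeomorphisms of $F$ that fix the boundary, there are finitely many possibilities for the graph, the bending circles and the words. Fix one of them, drawn on a copy $F_0$ of $F$. Its vertices give equations in which every letter is proper. There are two differences between $E_F$ and the bundle $E_0\to F_0$ defined by a solution of these equations.

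The first is the bending. It reglues $E_0$ along the mapping torus of $\varphi|_{Y^\circ}$, which lies in the fixed remainder. This mapping torus is a flat circle bundle over $O$ with finite holonomy, and $L(\varphi)$ acts on it by automorphisms of the flat bundle. By Lemma~\ref{lem:flat}, its reglued product neighborhoods form a thin family.

The second is that the isomorphism from $E_F$ to the bent $E_0$ covers a diffeomorphism $F\to F_0$ that depends on the solution. The isomorphism is the identity over $\partial F$, but it need not be fixed on the part of the boundary swept out by $\partial Y$. That part is a flat circle bundle over a finite cover of the base, with holonomy in $\Z_2$, and the isomorphism preserves the flat structure. We restore the boundary identification of $W(s)$ by attaching the mapping cylinder of this restriction. These cylinders form a thin family, by Lemma~\ref{lem:flat} applied to each component.

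So, after splitting into finitely many cases, $W(s)$ is the union of a fixed manifold, members of thin families, and $W(s')$. Here $s'$ solves a system whose $Y$--equations have only proper letters.

\step{IV} \textit{Making the letters of an equation miss a common curve.}
Consider a $Y$--equation \eqref{eq:word}, and choose a curve $v_i$ missed by the $i$th letter. Put $v_0=o$ and $v_{r+1}=a^{-1}o$, and fix paths $p_i$ in $\G$ from $v_i$ to $v_{i+1}$. For a solution, let $g_i$ be the product of the first $i$ letters, so that $g_0=1$ and $g_r=a$ in $\Gamma$. Since $g_iv_i=g_{i-1}v_i$, the paths $g_0p_0,\ldots,g_rp_r$ form a loop of fixed length. Fill it with a diagram from Lemma~\ref{lem:loops}.

Draw this diagram in the interior of a disk. Join it to the boundary by $r+1$ legs, attached where the paths $g_ip_i$ begin. Assign an element of $\Gamma$, called its \emph{frame}, to each region. The outer region along $g_ip_i$ gets $g_i$. A two-cell gets an element that carries a loop of the finite set to its boundary. Label an edge between regions with frames $g$ and $g'$ by $g^{-1}g'$. This is a picture whose legs carry the original letters and constant.

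Let $e$ be an oriented edge of the diagram, with frames $g,g'$ on its sides. Both $g^{-1}e$ and $g'^{-1}e$ lie in a finite set of edges of $\G$, and $g^{-1}g'$ carries the second to the first. So $g^{-1}g'=yb$, where $y$ is supported in $Y_{g^{-1}e}$ and $b$ belongs to a finite set. Introduce a variable for each component of $Y_{g^{-1}e}$.

Now let $u$ be a vertex of the diagram. If $g,g'$ are consecutive frames around $u$, the letters in $g^{-1}g'$ miss the curve $g^{-1}u$, and its constant carries $g'^{-1}u$ to $g^{-1}u$. This holds for the legs as well. After the constants are moved to the right, all letters in the equation at $u$ therefore miss one curve.

There are finitely many possibilities for all these data. In each case the old manifold is the union of the new one and a fixed remainder.

\step{V} \textit{Cutting the fiber.}
Let $w=a$ be a $Y$--equation whose letters miss a curve $v$, and isotope them into $Y_v$. If the equation has a solution, we may take $a$ to be supported in $Y_v$ too. Let $\iota_+$ and $\iota_-$ be parallel embeddings of an annulus on the two sides of $v$. By (K), every solution satisfies
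\[
w\,\iota_+(z)\,\iota_-(z)^{-1}=a\quad\text{in }\Mod(Y_v)
\]
for some value of a new annular variable $z$. This gives one equation for each component of $Y_v$.

We rebuild the old block from the new ones. Over a smaller concentric disk, take the new blocks together with the product bundle whose fiber is the annulus around $v$. Over the surrounding ring, extend the old letters and constant radially. Join the two copies of $K(z)$ by $K(z)\times[0,1]$, running over an arc in the ring along which $\iota_+$ slides to $\iota_-$. The remainder is fixed.

We have built a $Y$--bundle over the disk with the same boundary as the old block. If $\chi(Y)<0$, the two agree by (D). If $Y$ is $T^2$ or $Kb$, they differ by regluing a copy of $Y\times D^2$ in the remainder by a loop of rotations. These regluings commute with a fixed circle action on $Y$, and any two differ by one surgery. So they form a thin family.

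\smallskip
This removes all $Y$--equations. Normalize and repeat. There are finitely many surfaces with a given value of $\kappa$. So after finitely many rounds we are left with finitely many normal systems in which all fibers have $\kappa<0$.

\step{VI} \textit{The smallest fibers.}
Every fiber is now a sphere, $\RP$, a disk, an annulus or a M\"obius band. By normality and \eqref{eq:kappa}, so is every domain. Apart from the annulus, these surfaces have finite mapping class groups. Splitting into finitely many cases, we turn all variables that are not annular into constants.

Suppose that a letter lies in a disk inside an annulus or M\"obius band fiber. Remove it from its equation, and give it an equation of its own, with that disk as the fiber and constant $1$. Both equations hold, since $\Mod(D^2)$ is trivial. By (D), the old manifold is the union of the new one and a fixed remainder.

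Each of the five fibers has a standard circle action. After an isotopy, every remaining embedding is equivariant up to inversion. We may also take all values and constants to rotate each orbit within itself. By (D), the isotopies of a solution can be deformed to do the same. Then each $W(s)$ is a circle piece with a fixed orbit space, and its gluing maps depend on $s$ only through rotations of the orbits. So any two are twists of each other, and the family is thin by Lemma~\ref{lem:twist}. This proves tameness.

\smallskip
Surgery on circles came only from move (a). Steps III to V, and the treatment of pairs of pants, produce only tight embeddings from tight ones. So this move is never needed if all embeddings are tight at the start.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By Propositions~\ref{prop:encode} and~\ref{prop:tame}, the closed $4$--manifolds with a singular fibration of complexity at most $N$ form a tame family. No surgery on circles is needed for those without folds. The theorem now follows from the definition of tameness.
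\end{proof}

\begin{example}
Suppose that the monodromy of a $\Sigma_g$--bundle over $\Sigma_h$, with $g\geq2$, factors through the fundamental group of a handlebody. Then we can take $V=\Sigma_g\times\Sigma_0^{2h}$. The piece $Q$ consists of $h$ copies of $\Sigma_g\times S^1\times I$, attached by arbitrary mapping classes of $\Sigma_g$. For an example with folds, the manifolds $N_n$ and $N_n'$ of \cite{BM} are all obtained from the nonorientable $S^3$--bundle over $S^1$ by surgery on one circle.
\end{example}

\section{Surgery classification and simplicial volume}

We now deduce the first two theorems from the decomposition.

\begin{proof}[Proof of Theorem~\ref{thm:surgery}]
The family in question is tame. So it is enough to treat the manifolds $X$ obtained by surgery on $m$ circles from $\widehat X=V\cup Q$, where $V$ and $m$ are fixed and any two of the pieces $Q$ are related by surgery along a link. Fix one such $\widehat X_0$.

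Each $\widehat X$ is a surgery along a link in $\widehat X_0$. By general position, we may move the $m$ circles into the complement of this link. By Lemma~\ref{lem:circle}, $X$ is then a surgery along a link, with $m$ more components, in the connected sum of $\widehat X_0$ with $m$ sphere bundles over $S^2$. There are finitely many such sums.

If the link has a Klein bottle component, then $X$ contains $Kb\times D^2$ and is nonorientable.
\end{proof}

For Theorem~\ref{thm:volume} we quote two results of Gromov. The \emph{mapping theorem} \cite{Gr1} says that the simplicial volume of a closed, oriented manifold $M$ is the $\ell^1$--seminorm of the image of $[M]$ in the homology of $\pi_1(M)$. The second is the \emph{amenable reduction lemma} \cite{Gr2}, proved in detail in \cite{AK}. Together with the mapping theorem, it gives the following statement.

\begin{enumerate}
\item[(A)] Let some vertices of a triangulation of $M$ be colored. Suppose that each connected subcomplex spanned by vertices of one color has amenable image in $\pi_1(M)$. Then $\|M\|$ is at most the number of top-dimensional simplices that do not have two vertices of the same color.
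\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
Let $X$ be obtained from $\widehat X=V\cup Q$ as in Theorem~\ref{thm:structure}. The trace of the surgeries has fundamental group $\pi_1(X)$. In the oriented case, the two manifolds therefore represent the same class in $H_4(\pi_1(X))$, and the mapping theorem gives $\|X\|\leq\|\widehat X\|$. In the nonorientable case, apply this to the orientation covers. It remains to bound $\|\widehat X\|$ in terms of $V$ and the local action on $\partial V$.

Triangulate the orbit space $P_0$ of $\partial V$. Then triangulate $V$, with $\partial V$ a full subcomplex, so finely that each closed vertex star of $\partial V$ projects into an open vertex star of $P_0$. These choices do not depend on $Q$.

Extend the triangulation of $P_0$ to the orbit space $P$ of $Q$, with $P_1$ a subcomplex. For a vertex $u$ of $P$, let $U_u\subset Q$ be the preimage of its open star. This set deformation retracts to the orbit over $u$, so its fundamental group is cyclic. Since $P$ is $3$--dimensional, no point lies in five of these sets.

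Extend the triangulation of $\partial V$ over $Q$. Subdivide it, holding the boundary fixed, until the closed star in $Q$ of each vertex lies in some $U_u$. Give that vertex the color $u$, and leave the interior vertices of $V$ uncolored. The vertices of color $u$ span a subcomplex of $U_u$. A $4$--simplex of $Q$ lies in $U_u$ for each color $u$ of its vertices, so two of its five vertices have the same color.

Now apply (A), in the orientation cover if necessary. It shows that $\|\widehat X\|$ is at most the number of $4$--simplices of $V$.
\end{proof}

When there are no folds, we have $X=\widehat X$ in the proof of Theorem~\ref{thm:surgery}. The total spaces can then be compared directly with each other.

\begin{corollary}
Fix closed surfaces $Y$ and $B$ and an integer $n\geq0$. The total spaces of the (achiral) Lefschetz fibrations over $B$ with fiber $Y$ and $n$ singular fibers fall into finitely many classes, in each of which any two manifolds are related by surgery along a link of tori and Klein bottles. For orientable total spaces, the links consist of tori.
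\end{corollary}

We have not estimated the constants, and our results do not cover all trisections of a given genus. For a trisection that is not simplified, the genus does not bound the number of double points, which record handle slides. It would be interesting to know whether the trisection genus alone bounds the simplicial volume. If it does not, then by Theorem~\ref{thm:volume} no function of the trisection genus bounds the least genus of a simplified trisection.

\end{document}
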